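# Multiple boundary blow-up solutions from the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Dambrosio and Papini proved that $\Delta u+(a^+-\mu a^-)(|x|)\,g(u)=0$ has at least $2^m$ positive radial solutions blowing up on the boundary of the unit ball, provided that $a$ has $m$ positive humps, $g$ is superlinear and $\mu$ is large. We give a short, self-contained proof based on one energy inequality and the intermediate value theorem. At infinity the proof needs only the Keller–Osserman condition, which is also necessary. Two hypotheses of the original theorem are therefore superfluous.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge1$, and put $a_\mu=a^+-\mu a^-$ for $\mu>0$. We seek positive classical radial solutions of

$$\Delta u+a_\mu(|x|)\,g(u)=0\ \text{ in }B,\qquad u(x)\to+\infty\ \text{ as }|x|\to1. \tag{P}$$

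We use the following hypotheses.

**(A)** The weight $a:[0,1]\to\mathbb R$ is continuous and takes negative values arbitrarily close to $r=1$. There are points
$$0=\tau_0\le\sigma_1<\tau_1<\dots<\sigma_m<\tau_m<\sigma_{m+1}=1$$
such that $a\ge0$, $a\not\equiv0$ on each *hump* $[\sigma_i,\tau_i]$, $1\le i\le m$, and $a\le0$, $a\not\equiv0$ on each *gap* $[\tau_i,\sigma_{i+1}]$, $0\le i\le m$. If $\sigma_1=0$, the gap with index $0$ is omitted.

**(G)** The function $g:[0,\infty)\to\mathbb R$ is locally Lipschitz, $g(0)=0$, $g>0$ on $(0,\infty)$, and $g(z)/z\to0$ as $z\to0^+$.

**(KO)** With $G(z)=\int_0^z g$, we have $\int_1^\infty G(z)^{-1/2}\,dz<\infty$.

**(D)** If $\sigma_1=0$, the equation $\Delta u+a(|x|)g(u)=0$ has a positive radial solution in $\{|x|<\tau_1\}$ that vanishes on $\{|x|=\tau_1\}$.

**Theorem.** *Assume (A), (G), (KO) and (D). For every sufficiently small $\delta>0$ there is $\mu^*>0$ with the following property. For every $\mu>\mu^*$ and every $\mathcal I\subseteq\{1,\dots,m\}$, problem (P) has a positive radial solution with*
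$$\max_{[\sigma_i,\tau_i]}u>2\delta\quad(i\in\mathcal I),\qquad \max_{[\sigma_i,\tau_i]}u<2\delta\quad(i\notin\mathcal I).$$
*In particular, (P) has at least $2^m$ positive radial solutions.*

### Previous results

García-Melián [6] obtained two positive blow-up solutions on general domains, for subcritical powers and under further technical assumptions. For Dirichlet conditions, the existence of $2^m-1$ positive solutions goes back to Gaudenzi, Habets and Zanolin [7, 8], who used shooting. It was extended by variational methods in [1] and by degree theory in [5].

The best result I know for (P) is that of Boscaggin, Dambrosio and Papini [2, Theorems 3.1 and 3.2], and I know of no proof of it other than theirs. They obtain $2^m$ solutions under (A), (G), (KO), (D) and the additional assumptions $a(1)<0$ and

$$\lim_{z\to\infty}\frac{g(z)}z=\infty,\qquad \lim_{c\to\infty}\int_c^\infty\frac{dz}{\sqrt{G(z)-G(c)}}=0. \tag{1}$$

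The theorem above contains both of their main theorems. It therefore contains [2, Theorem 1.1], which concerns $g(z)=z^p$ with any $p>1$ and $a(0)<0$.

### What is new

The main contribution is the proof. The argument in [2] takes place in the phase plane and has three parts:

- A proposition on stretching paths across a topological rectangle. It rests on two rotation estimates, a truncation, and two estimates for large $\mu$, one of them quoted from earlier work.
- A theorem of Mawhin, Papini and Zanolin [10] that provides a planar continuum of blow-up data, followed by a localization of that continuum.
- A crossing lemma from plane topology.

We use none of these. One inequality (Lemma 2), valid for either sign of the weight, does three jobs. It forces blow-up in a gap, it produces solutions that vanish in a hump, and it places the final blow-up exactly at $r=1$. The rest is one integration for small solutions and the intermediate value theorem in the single parameter $u(0)$. The only outside tools are basic integration theory and the standard theory of the initial value problem.

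As by-products, both conditions in (1) disappear, $a(1)=0$ is allowed, and $\mu^*$ is given by the explicit formula (4).

Several ideas have precedents. Combining shooting with blow-up in the gaps comes from [8], and doubling at each hump is the scheme of [2, 7, 8]. The labelling of solutions as small or large on each hump is familiar from [1, 5]. Lemma 2 is a version of the classical energy estimate of Keller [9] and Osserman [11]. Lemma 1 is a two-sided version of a result of Dumont, Dupaigne, Goubet and Rădulescu [4], who showed that (KO) implies the second condition in (1) with $\liminf$ in place of $\lim$.

## 2. The initial value problem

Extend $g$ by zero to $(-\infty,0)$ and put $w(r)=r^{N-1}$. For $s\ge0$, let $u_s$ be the maximal solution in $[0,1]$ of

$$(wu')'=-w\,a_\mu\,g(u),\qquad u(0)=s,\quad u'(0)=0. \tag{2}$$

Equivalently, $u(0)=s$ and $u'(r)=-\int_0^r(\xi/r)^{N-1}a_\mu(\xi)g(u(\xi))\,d\xi$. The kernel is bounded, so the usual Picard and Gronwall arguments (see, e.g., [3]) apply despite the singularity at $0$. The solution is unique, and it can be continued as long as it is bounded above. If $u_s$ exists on $[0,r]$, then so do the solutions with nearby parameters, and they depend continuously on the parameter in $C^1[0,r]$.

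We record three elementary facts.

**(F1)** *If $u_s(r)\le0$, then $u_s$ exists and is nonpositive on $[r,1]$.*

Indeed, $u_s'\le0$ at the first zero, and $wu_s'$ is constant from there on.

**(F2)** *If $u_s$ exists at $\sigma_i$, it exists at $\tau_i$. In a gap, once $u_s'$ is positive it stays positive. If $u_s$ ceases to exist at $\rho\le1$, then $\rho\in(\tau_i,\sigma_{i+1}]$ for some $i$, $u_s'>0$ near $\rho$, and $u_s(r)\to\infty$ as $r\uparrow\rho$.*

This follows from the continuation criterion, because $wu_s'$ is nonincreasing on humps and nondecreasing on gaps. In the case of blow-up, **we set $u_s=\infty$ on $[\rho,1]$**.

**(F3)** *For $r\in[\tau_i,\sigma_{i+1}]$, the map $s\mapsto u_s(r)\in(-\infty,\infty]$ is continuous on $\{s:u_s(\tau_i)<\infty\}$.*

Only parameters with $u_s(r)=\infty$ need attention. Given $K$, choose $r'\in(\tau_i,r)$ with $K<u_s(r')<\infty$ and $u_s'(r')>0$. These inequalities persist for nearby parameters. By (F2), the corresponding solutions exceed $K$ at $r$.

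## 3. The estimates

For $c>0$ define
$$\Psi(c)=\int_0^\infty\frac{dz}{\sqrt{|G(z)-G(c)|}}.$$
By (G) and (KO), $G$ is an increasing homeomorphism of $[0,\infty)$. The integral converges at $z=c$ because $G'(c)>0$, and at infinity by (KO).

**Lemma 1.** $\liminf_{c\to\infty}\Psi(c)=0$.

*Proof.* Let $y\ge0$ and $L\ge1$. The mean of $|y-E|^{-1/2}$ over $E\in[L,2L]$ is always at most $4/\sqrt L$, and it is at most $\sqrt{2/y}$ if $y\ge4L$. Hence it is at most $8/\sqrt{\max(y,L)}$. By Tonelli's theorem, (KO) and dominated convergence,
$$\frac1L\int_L^{2L}\Psi\bigl(G^{-1}(E)\bigr)\,dE\le\int_0^\infty\frac{8\,dz}{\sqrt{\max(G(z),L)}}\longrightarrow0\qquad(L\to\infty).\qquad\square$$

**Lemma 2.** *Suppose that $a$ has no zero on $J=[b-h,b+h]\subset(0,1)$. Let $u=u_s$ be finite on $J$, with $u(b)>0$. If $a>0$ on $J$, assume also that $u>0$ on $J$. Then*
$$\Psi(u(b))\ge hk,\qquad\text{where } k=\min_J w\sqrt{2|a_\mu|}.$$

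*Proof.* Put $v=wu'$. Let $J'$ be the right half of $J$ if $a(b)u'(b)\le0$, and the left half otherwise. By (2), $|v|$ strictly increases as we move away from $b$ in $J'$. (If $a<0$, then $u$ increases in that direction, so it stays positive.) Thus $u$ is strictly monotone on $J'$.

Integrating $(v^2)'=-2w^2a_\mu\,(G(u))'$ from $b$, and using $w\le1$, we get
$$u'^2\ge v^2-v(b)^2\ge k^2\,|G(u)-G(u(b))|\quad\text{on }J'.$$
The substitution $z=u(r)$ now gives
$$\Psi(u(b))\ge\int_{J'}\frac{|u'|\,dr}{\sqrt{|G(u)-G(u(b))|}}\ge hk.\qquad\square$$

**Choice of constants.** By (G), every sufficiently small $\delta>0$ satisfies

$$\|a\|_\infty\max_{[0,2\delta]}g<\delta. \tag{3}$$

Fix such a $\delta$. If $\sigma_1=0$, we also require $2\delta<S$, where $S$ is the value at the origin of the solution in (D). In that case $u_S(\tau_1)=0$ for every $\mu$.

In the interior of the $i$-th gap, fix an interval $J_i=[b_i-h_i,b_i+h_i]$ on which $a<0$. From now on, fix

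$$\mu>\mu^*:=\max_i\frac{\Psi(\delta)^2}{2h_i^2\,\min_{J_i}(w^2|a|)}. \tag{4}$$

Write $M_i(s)=\max_{[\sigma_i,\tau_i]}u_s$.

**Lemma 3.**

(a) *If $u_s(b_i)=\delta$, then $u_s(\sigma_{i+1})=\infty$.*

(b) *Let $0<b<r\le1$ with $a(b)\ne0$. If $0<u_s(r)<\infty$ for all $s$ in an interval $I$, then $u_s(b)$ is bounded for $s\in I$.*

(c) *If $M_i(s)=2\delta$, and this maximum is attained at a point $r_0$ with $u_s'(r_0)\ge0$, then $u_s(b_i)>\delta$.*

*Proof.* (a) Otherwise $u_s$ is finite on $J_i$, and Lemma 2 contradicts (4).

(b) By (F1), these solutions are positive and finite on $[0,r]$. Apply Lemma 2 on a fixed small interval around $b$. It shows that $\Psi$ has a positive lower bound on the set $\{u_s(b):s\in I\}\subset(0,\infty)$. This set is an interval by continuity, so it is bounded by Lemma 1.

(c) We may assume $u_s(b_i)<\infty$. On $[r_0,b_i]$ we have $u_s\le2\delta$ wherever $a>0$. Integrating (2) from $r_0$ and using (3) gives
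$$u_s'(r)\ge-\int_{r_0}^r(\xi/r)^{N-1}a^+(\xi)\,g(u_s(\xi))\,d\xi>-\delta\qquad(r_0<r\le b_i).$$
Hence $u_s(b_i)>2\delta-\delta=\delta$. $\square$

## 4. Proof of the theorem

For parameters $p\ne q$, *in either order*, let $[p,q]$ be the closed interval between them and let $[p,q)=[p,q]\setminus\{q\}$. The words "first" and "last" refer to the direction from $p$ to $q$.

For each gap $[\tau_i,\sigma_{i+1}]$, call $[p,q]$ an **$i$-segment** if

- $u_s(\tau_i)<\infty$ for all $s\in[p,q]$, and $u_p(\tau_i)\le0$;
- $q$ is the only $s\in[p,q]$ with $u_s(\sigma_{i+1})=\infty$.

On an $i$-segment we have

$$\lim_{s\to q}u_s(\sigma_{i+1})=\infty,\qquad u_s(b_i)<\delta\quad\text{for all }s\in[p,q). \tag{5}$$

The limit follows from (F3). For the inequality, note that the continuous function $s\mapsto u_s(b_i)$ is nonpositive at $p$ by (F1), and never equals $\delta$ on $[p,q)$ by Lemma 3(a).

**Step 1: finding a segment.** *Suppose that $u_s(\tau_i)<\infty$ for all $s\in[p,t]$, that $u_p(\tau_i)\le0$, and that $u_t(b_i)>\delta$. Then $[p,t)$ contains an $i$-segment.*

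By (F1), (F3) and the intermediate value theorem, $u_s(b_i)=\delta$ for some $s\in[p,t)$. By Lemma 3(a), this $s$ belongs to the set $\{s\in[p,t]:u_s(\sigma_{i+1})=\infty\}$. This set is closed by (F3) and does not contain $p$ by (F1). If $q$ is its first point, then $[p,q]$ is the required segment.

**Step 2: doubling.** *For $1\le i\le m$, every $(i-1)$-segment $[p,q]$ contains an $i$-segment on which $M_i<2\delta$ and an $i$-segment on which $M_i>2\delta$.*

By (F2), $u_s(\tau_i)<\infty$ for $s\in[p,q)$, so $M_i$ is finite and continuous there. Moreover, $M_i(p)\le0$ by (F1), and $M_i(s)\to\infty$ as $s\to q$ by (5). Let $t$ and $t'$ be the first and last points of $[p,q)$ at which $M_i=2\delta$; they may coincide. Then $M_i<2\delta$ before $t$, and $M_i>2\delta$ after $t'$.

Let $u$ be $u_t$ or $u_{t'}$, and let $r_0$ be a maximum point of $u$ on $[\sigma_i,\tau_i]$. We claim that $u'(r_0)\ge0$. This is clear if $r_0>\sigma_i$. If $r_0=\sigma_i$, then $u(b_{i-1})<\delta<u(\sigma_i)$ by (5), so $u'(\sigma_i)>0$ by (F2). Lemma 3(c) therefore gives
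$$u_t(b_i)>\delta,\qquad u_{t'}(b_i)>\delta.$$

Next we show that $u_{p'}(\tau_i)\le0$ for some $p'$ strictly between $t'$ and $q$. Otherwise $0<u_s(\tau_i)<\infty$ for all $s$ in that open interval. Fix $b\in(\sigma_i,\tau_i)$ with $a(b)>0$. Since $wu_s'$ is nonincreasing on the hump, $u_s$ is a concave function of $y(r)=\int_{\sigma_i}^r d\xi/w(\xi)$ there. (Here $\sigma_i>0$, because a gap precedes this hump.) Hence, by (5),
$$u_s(b)\ge\Bigl(1-\frac{y(b)}{y(\tau_i)}\Bigr)\,u_s(\sigma_i)\longrightarrow\infty\qquad(s\to q).$$
This contradicts Lemma 3(b).

Step 1, applied to $[p,t]$ and to $[p',t']$, gives the two segments.

**Step 3: induction.** Suppose first that $\sigma_1>0$. We have $u_0\equiv0$, and $u_{2\delta}(b_0)\ge2\delta$ because $u_{2\delta}$ is nondecreasing on $[0,\sigma_1]$. Step 1, applied to $[0,2\delta]$, gives a $0$-segment.

Suppose instead that $\sigma_1=0$. Every $u_s$ is finite and nonincreasing on $[0,\tau_1]$, so $M_1(s)=s$. Lemma 3(c) with $r_0=0$ gives $u_{2\delta}(b_1)>\delta$. Step 1, applied to $[0,2\delta]$ and to $[S,2\delta]$, gives a $1$-segment on which $M_1<2\delta$ and another on which $M_1>2\delta$.

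In both cases, repeated use of Step 2 gives, for each $\mathcal I\subseteq\{1,\dots,m\}$, an $m$-segment $[p,q]$ on which $M_i>2\delta$ for $i\in\mathcal I$ and $M_i<2\delta$ for $i\notin\mathcal I$.

**Step 4: $u_q$ solves (P).** By (5), $0<u_s(1)<\infty$ for all $s\in[p,q)$ near $q$. Let $b\in(\tau_m,1)$ satisfy $a(b)<0$. By Lemma 3(b), $u_s(b)$ stays bounded as $s\to q$, so $u_q(b)<\infty$ by (F3).

By (A), $b$ can be taken arbitrarily close to $1$. Thus $u_q$ is finite on $[0,1)$. Since $u_q(1)=\infty$, (F2) shows that $u_q(r)\to\infty$ as $r\uparrow1$. Finally, $u_q$ is positive by (F1).

Hence $u_q(|x|)$ solves (P) and satisfies the required inequalities on the humps. Different sets $\mathcal I$ give different solutions. $\blacksquare$

## 5. Remarks on the hypotheses

**(KO) is necessary.** Assume (A) and (G), and let $u$ be a positive radial solution of (P). On some interval $[r_1,1)$ we have $a\le0$ and $u'>0$, hence $u''\le\mu\|a\|_\infty g(u)$. Multiplying by $u'$ and integrating gives $u'^2\le C\,G(u)$ there, for some constant $C$. Therefore
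$$\int_{u(r_1)}^\infty \frac{dz}{\sqrt{G(z)}}\le\sqrt C.$$
So, under (A), (G) and (D), problem (P) has at least $2^m$ positive radial solutions for all large $\mu$ if (KO) holds, and none for any $\mu$ if (KO) fails.

**Dropping (1) enlarges the class of nonlinearities.** Modifying an example in [4], take
$$g(z)=z^2(1+\cos z+e^{-z}).$$
Then (G) holds, and (KO) holds because $G(z)\sim z^3/3$. Let $c\to\infty$ through odd multiples of $\pi$. Then $g(c)/c\to0$, so the first condition in (1) fails. With $\varepsilon=e^{-c/2}$, we have $g\le2(c+1)^2\varepsilon^2$ on $[c,c+\varepsilon]$. Hence
$$\int_c^{c+\varepsilon}\frac{dz}{\sqrt{G(z)-G(c)}}\ge\frac{e^{c/4}}{\sqrt2\,(c+1)}\longrightarrow\infty,$$
and the second condition in (1) fails too.
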